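\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\bL{\mathbf{L}}
\def\fa{\mathfrak{a}}
\def\fj{\mathfrak{j}}
\def\fr{\mathfrak{r}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Lt{\otimes^{L}}
\def\wV{\widetilde{V}}
\def\wa{\widetilde{\mathfrak{a}}}
\def\hX{\widehat{X}}

\begin{document}

\title{A Stallings-Swan theorem for commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillet asked which commutative monoids have vanishing Quillen cohomology in
dimension one, and which have it in all positive dimensions. We show, with no
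finiteness assumption, that they are obtained by adjoining variables to monoids
with vanishing Quillen homology. In particular a commutative semigroup without
idempotents has zero cohomology exactly when it is free, and there is an
explicit list in the finitely generated and separative cases. We prove that
every aperiodic commutative monoid embeds in an acyclic one, and deduce that
Grillet's two conditions differ. We also solve his third problem, on thin
surjecting coefficients, for finite semigroups.
\end{abstract}

\maketitle

By a theorem of John Stallings \cite{stallings} and Richard Swan \cite{swan}, a
group is free as soon as all its extensions with abelian kernel split. The
question they answered makes sense wherever Daniel Quillen's cohomology
\cite{quillen} is defined: for which objects $X$ does $HQ^1(X;M)$ vanish for
every Beck module $M$?

For commutative monoids and semigroups this cohomology was developed by Pierre
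Grillet \cite{grillet-95,grillet-01}, who writes $H^{n+1}$ for $HQ^n$. The group
$HQ^1$ classifies commutative group coextensions, and so it enters the structure
theory of finite commutative semigroups. Chapter XIV of \cite{grillet-01} opens
with three problems.
\begin{enumerate}
\item Find the commutative semigroups with $HQ^n=0$ for all $n\geq1$ and all
coefficients.
\item Find those with $HQ^1=0$ for all coefficients.
\item Find the finite (or, more generally, complete) group-free ones with
$HQ^1=0$ for all ``thin and surjecting'' coefficients.
\end{enumerate}
As solutions of (2) Grillet lists the free commutative semigroups and monoids,
the free abelian groups, and the semilattices, and he asks whether there are
others. He treated (3) for special classes of semigroups in
\cite{grillet-97,grillet-01}. We know of no later solution of any of the three.

Agrawalla, Khlaif and Miller \cite{akm} identified the Quillen cohomology of $X$
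with the Andr\'e-Quillen cohomology of the monoid ring $\ZZ X$, graded by $X$.
This is our starting point. It does not reduce the problems to the smoothness of
$\ZZ X$, because the grading monoid need not be cancellative. For instance the
ring of $\NN\cup\{\infty\}$ is the smooth ring $\ZZ[x]\times\ZZ$, and yet the
coextension $\NN\sqcup\ZZ\to\NN\cup\{\infty\}$, in which $\NN$ acts on $\ZZ$ by
translation, does not split.

Our main result, Theorem \ref{main}, addresses (1) and (2) for arbitrary
commutative monoids. It says that $HQ^1(X;-)=0$ if and only if
\[
X\cong K\langle e_i,V_i\rangle_{i\in I}\qquad\text{with}\qquad
HQ_0(K)=HQ_1(K)=0\,.
\]
Here the right side is built from a monoid $K$ by adjoining variables $x_i$,
each living over an idempotent $e_i$ and inverted over an idempotent ideal
$V_i$. All the higher cohomology vanishes too exactly when $K$ is acyclic and
the $V_i$ satisfy a Tor-independence condition.

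Mild hypotheses remove all homology from this answer. A commutative semigroup
without idempotents satisfies (1) or (2) if and only if it is free. A monoid
that is finitely generated, or residually finite, or separative, satisfies (1)
or (2) if and only if it is isomorphic to
\begin{equation}\label{standard}
\{(f,v)\in E\times\ZZ^{(I)}:\ f\in e_i+E\ \text{if}\ v_i>0,\quad
f\in V_i\ \text{if}\ v_i<0\}
\end{equation}
for some semilattice $E$, elements $e_i\in E$, and ideals $V_i\subseteq e_i+E$.

In general $K$ can be very far from a semilattice. We show in Theorem
\ref{embed} that a commutative monoid embeds in an acyclic one if and only if
each of its elements satisfies an equation $(n+1)a=na$. This is a counterpart of
the embedding of groups in acyclic groups by Baumslag, Dyer and Heller
\cite{bdh}, and it is why we do not try to list the monoids $K$. It also leads
to a monoid satisfying (2) but not (1).

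In \S1 we recall what we need about Quillen cohomology, and in \S2 about
idempotent ideals. The construction is described in \S3. In \S4 we find the
variables inside a monoid whose differentials are projective, and \S5 completes
the classification. Acyclic monoids are built in \S6, and \S7 separates the
first two problems. In \S8 we settle the third for finite semigroups; we do not
treat infinite complete ones.

\section{Quillen cohomology and its vanishing}

All monoids, semigroups and rings will be commutative. We write monoids
additively, and $[a]\in\ZZ X$ is the basis element given by $a\in X$. We write
$a\leq b$ if $b=a+z$ for some $z$, and call $a$ and $b$ {\em equivalent} if
$a\leq b\leq a$. Ideals may be empty. A {\em semilattice} is a monoid of
idempotents. A monoid is {\em aperiodic} if for each $a$ there is an $n$ with
$(n+1)a=na$. In an aperiodic monoid $\leq$ is a partial order: if $b=a+z$ and
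$a=b+z'$, then $a=a+nz+nz'$ for all $n$, so $a+z=a$.

A Beck module $M$ over $X$ consists of abelian groups $M_a$ for $a\in X$ and
maps $z_*:M_a\to M_{a+z}$, with $0_*=1$ and $z_*z'_*=(z+z')_*$. Thus
$|M|=\bigoplus_aM_a$ is a $\ZZ X$-module. The functor $M\mapsto M_y$ is
corepresented by the projective module $P^y$, where
\[
P^y_a=\ZZ\{[z]:y+z=a\}\subseteq\ZZ X\,.
\]
If $e$ is an idempotent with $y+e=y$, multiplication by $[e]$ cuts out a summand
$eP^y$, and $|eP^y|=[e]\ZZ X$.

A derivation $d:X\to M$ is a choice of elements $da\in M_a$ with
$d(a+b)=b_*da+a_*db$. The universal derivation takes values in a module
$\Omega_X$. Derivations vanish on idempotents: applying $e_*$ to $de=2e_*de$
gives $e_*de=0$, so $de=0$.

Abelianizing a free simplicial resolution of $X$ gives a complex $\bL_X$ of
projective Beck modules. Its homology is $HQ_*(X)$, with $HQ_0(X)=\Omega_X$, and
$HQ^*(X;M)$ is the cohomology of $\Hom(\bL_X,M)$. The monoid ring of the
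resolution is a free simplicial resolution of $\ZZ X$. Writing $\bL_{A/B}$ for
the cotangent complex of a ring map, and $\bL_A=\bL_{A/\ZZ}$, one obtains:

\begin{theorem}[\cite{akm}, \S\S4--5]\label{akm}
There is a natural equivalence $|\bL_X|\simeq\bL_{\ZZ X}$.
\end{theorem}

So the vanishing of homology can be tested on the ungraded ring, although the
projectivity of $\Omega_X$ cannot. Quillen homology commutes with filtered
colimits.

\begin{definition}
A monoid $X$ has {\em zero cohomology} if $HQ^n(X;-)=0$ for all $n\geq1$. It is
{\em acyclic} if $HQ_n(X)=0$ for all $n\geq0$, and {\em $1$-acyclic} if
$HQ_0(X)=HQ_1(X)=0$.
\end{definition}

\begin{lemma}\label{vanish}
Let $n\geq1$. Then $HQ^j(X;-)=0$ for $1\leq j\leq n$ if and only if $\Omega_X$
is projective and $HQ_j(X)=0$ for $1\leq j\leq n$.
\end{lemma}
\begin{proof}
For injective $M$ we have $HQ^j(X;M)=\Hom(HQ_j(X),M)$, so either condition
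implies that $HQ_j(X)=0$ for $1\leq j\leq n$. In that case
$HQ^j(X;M)=\Ext^j(\Omega_X,M)$ for $j\leq n$.
\end{proof}

Adjoining a new identity element to a semigroup $S$ carries free resolutions to
free resolutions, and the resulting complex involves only the $P^y$ with
$y\in S$. So the cohomology of $S$ is that of the monoid $S\sqcup\{0\}$, and in
problems (1) and (2) it is enough to consider monoids.

Besides transitivity and base change for cotangent complexes, we will use the
following case of the Hurewicz theorem. Call a complex or a simplicial ring
{\em discrete} if its homotopy is concentrated in dimension $0$.

\begin{proposition}[\cite{lurie}, \S25.3.6]\label{hurewicz}
For a simplicial ring $A$, the complex $\bL_{\pi_0A/A}$ has $H_0=H_1=0$ and
$H_2=\pi_1A$. It is acyclic if and only if $A$ is discrete.
\end{proposition}

\section{Idempotent ideals}

Let $\fa$ be an ideal in a ring $R$ with $\fa^2=\fa$, and put
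$\wa=\fa\otimes_R\fa$. Hebestreit and Scholze construct a derived quotient of
$R$ by $\fa$.

\begin{theorem}[\cite{hs}, Theorem A and the proof of Theorem B]\label{hs}
There is a simplicial $R$-algebra $Q$, unique up to equivalence, such that
$\pi_0Q=R/\fa$ and the multiplication $Q\Lt_RQ\to Q$ is an equivalence. The
homotopy fiber $J$ of $R\to Q$ satisfies $J\Lt_RM\simeq0$ for every complex $M$
whose homology is killed by $\fa$.
\end{theorem}

\begin{lemma}\label{idem}
With this notation:
\begin{enumerate}
\item[(a)] $\bL_{Q/R}\simeq0$ and $J\Lt_RJ\simeq J$;
\item[(b)] $\pi_0J=\wa$, and so $\pi_1Q=\ker(\wa\to R)$;
\item[(c)] if $\wa\Lt_R\wa$ is discrete, then $J\simeq\wa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The homology of a $Q$-module is killed by $\fa$. So $J\Lt_RQ\simeq0$, and
$\bL_{Q/R}\simeq Q\Lt_R\bL_{Q/R}\simeq\bL_{Q\Lt_RQ/Q}\simeq0$.

(b) The kernel of the surjection $\pi_0J\to\fa$ is killed by $\fa$, so its
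tensor products with $\pi_0J$ and with $\fa$ vanish. Hence
$\pi_0J=\pi_0J\otimes_R\pi_0J=\pi_0J\otimes_R\fa=\wa$.

(c) Let $C$ be the cone of $\wa\to R$. Its homology is killed by $\fa$, so
$J\Lt_R\wa\simeq J$. By (a) and (b), the hypothesis says that
$\wa\Lt_RC\simeq0$. If $\wa\Lt_RQ$ had a lowest nonzero homology group $H$, then
$H\otimes_RR/\fa=H$ would be a homology group of $\wa\Lt_RQ\Lt_RC\simeq0$. So
$\wa\Lt_RQ\simeq0$, and $J\Lt_R\wa\simeq\wa$.
\end{proof}

\section{Adjoining variables}

Let $K$ be a monoid, $e\in K$ an idempotent, and $V\subseteq e+K$ an ideal of
$K$ which is {\em idempotent}, meaning that $V+V=V$. Let $\wV$ be the $K$-set of
symbols $a\otimes b$, with $a,b\in V$, subject to
$(a+k)\otimes b=a\otimes(b+k)$ for $k\in K$. Put
\[
W_n=e+K\quad(n>0)\,,\qquad W_0=K\,,\qquad W_n=\wV\quad(n<0)\,.
\]
Let $\mu:W_n\to K$ be the inclusion for $n\geq0$, and $a\otimes b\mapsto a+b$
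for $n<0$. Note that $w+\mu(w')=w'+\mu(w)$ for $w,w'\in\wV$. It follows that
\[
K\langle e,V\rangle=\coprod_{n\in\ZZ}W_n
\]
is a $\ZZ$-graded monoid, if we define the sum of $w\in W_m$ and $w'\in W_n$ to
be $\mu(w)+\mu(w')$ when $m+n\geq0$, and $w+\mu(w')$ when $m+n<0$ and $m<0$. The
element $e\in W_1$ is the {\em variable} $x$. For example
$K\langle0,\emptyset\rangle=K\times\NN$ and $K\langle0,K\rangle=K\times\ZZ$.

\begin{remark}\label{determined}{\em
The addition is determined by the actions of $K$ and $x$. Indeed, if $w$ and
$w'$ have degrees $m,n<0$, then adding $|n|x$ to $w+w'$ gives the sum of $w$ and
the element $w'+|n|x$ of $K$, and adding $x$ is injective between negative
degrees. The same reasoning applies to graded rings.
}\end{remark}

Given a family of such pairs $(e_i,V_i)$, $i\in I$, let
$X=K\langle e_i,V_i\rangle_{i\in I}$ be the coproduct of the monoids
$K\langle e_i,V_i\rangle$ under $K$. Its ring is the tensor product of their
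rings over $R=\ZZ K$. It is graded by the free abelian group $\ZZ^{(I)}$, with
$X_0=K$, and the degrees $\epsilon_i$ of the variables $x_i$ form the standard
basis. The maps $\mu$ define a retraction $\mu:X\to K$. From the definition of
the $W_n$ we see that
\begin{equation}\label{shift}
\text{if $v_i\neq-1$, adding $x_i$ is a bijection
$e_i+X_v\to X_{v+\epsilon_i}$.}
\end{equation}

\begin{definition}
The family $(V_i)$ is {\em Tor-independent} if
$\ZZ\wV_{i_1}\Lt_R\cdots\Lt_R\ZZ\wV_{i_k}$ is discrete for every finite sequence
in $I$, repetitions allowed.
\end{definition}

Since $x_i+e_i=x_i$, we have $dx_i=e_{i*}dx_i$. So the elements $dx_i$ define a
map
\[
\varphi:\bigoplus_{i\in I}e_iP^{x_i}\to\Omega_X\,.
\]

\begin{proposition}\label{model}
Let $K$ be $1$-acyclic and $X=K\langle e_i,V_i\rangle_{i\in I}$. Then $\varphi$
is an isomorphism and $HQ_1(X)=0$. Moreover $X$ has zero cohomology if and only
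if $K$ is acyclic and $(V_i)$ is Tor-independent.
\end{proposition}
\begin{proof}
We begin with one variable, and construct a simplicial algebra $A$ over
$B=\ZZ K\langle e,\emptyset\rangle$ such that $\bL_{A/B}\simeq0$ and
$\pi_0A=\ZZ K\langle e,V\rangle$. Over the factor $(1-[e])R$ of $R$ nothing is
adjoined, so for this construction we may replace $R$ by $[e]R$. Then $B=R[x]$.
Let $Q$ and $J$ be attached to the ideal $\fa=\ZZ V$, for which $\wa=\ZZ\wV$.
Let $A$ be the homotopy pullback of graded simplicial rings
\[
R[x^{\pm1}]\longrightarrow Q[x^{\pm1}]\longleftarrow Q[x]\,.
\]
It has $R$ in each degree $n\geq0$ and $J$ in each degree $n<0$. Multiplication
by $x$ is the map $J\to R$ from degree $-1$ to degree $0$, and the identity
elsewhere. By Lemma \ref{idem}(b) and Remark \ref{determined}, $\pi_0A$ is as
required. We have $A[1/x]\simeq R[x^{\pm1}]$ and $A\Lt_{R[x]}R\simeq Q$. So
$\bL_{A/B}$ becomes acyclic on inverting $x$, and also, by Lemma \ref{idem}(a),
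on taking the cone of $x$. Hence it is acyclic.

For a family of variables, let $A$ and $B$ be the derived tensor products over
$R=\ZZ K$ of the rings just described. Then $\bL_{A/B}\simeq0$ and
$\pi_0A=\ZZ X$. The ring $B$ is discrete and flat over $R$, and $\bL_{B/R}$ is
the projective module $\bigoplus_i[e_i]B\,dx_i$. Transitivity therefore gives an
exact triangle
\[
(\ZZ X\Lt_R\bL_R)\oplus\bigoplus_i[e_i]\ZZ X\,dx_i\longrightarrow
\bL_{\ZZ X}\longrightarrow\bL_{\pi_0A/A}\,.
\]
Both $\ZZ X\Lt_R\bL_R$ and $\bL_{\pi_0A/A}$ have $H_0=H_1=0$. With Theorem
\ref{akm}, this proves the first assertion.

If $X$ has zero cohomology then its retract $K$ has no homology in positive
dimensions, and so is acyclic. If $K$ is acyclic, the triangle, Lemma
\ref{vanish} and Proposition \ref{hurewicz} show that $X$ has zero cohomology
exactly when $A$ is discrete. Every derived tensor product of finitely many
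distinct $J_i$ is a homogeneous component of $A$, and every component is a
summand of such a product. So $A$ is discrete exactly when all these products
are. By Lemma \ref{idem} this is equivalent to Tor-independence.
\end{proof}

\section{Projective differentials}

We now go in the other direction. The first step is a rigidity property of
derivations into $P^y$, valid in any monoid. Let
$\mathrm{St}(y)=\{s:y+s=y\}$.

\begin{lemma}\label{deriv}
Let $D:X\to P^y$ be a derivation, and let $\pi:X\to\ZZ$ be the homomorphism
sending $a$ to the sum of the coefficients of $D(a)$.
\begin{enumerate}
\item[(a)] If $\pi=0$, then $D=0$.
\item[(b)] If $\pi(y)=1$, then $D(y)=[e]$, where $e$ is an absorbing element of
the monoid $\mathrm{St}(y)$. Moreover, if $a+y=b+y$ and $\pi(a)\neq-1$, then
$a+e=b+e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\ZZ X$ we have $[y]D(a)=\pi(a)[a]$. So with $u=D(y)$,
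\begin{equation}\label{euler}
D(a+y)=[a]u+\pi(a)[a]\,.
\end{equation}
For $s\in\mathrm{St}(y)$ we have $\pi(s)=0$, and hence $[s]u=u$. Thus $s$
permutes the finite support $\Sigma\subseteq\mathrm{St}(y)$ of $u$, preserving
coefficients. For $s,s'\in\Sigma$ the coefficients of $s$, $s+s'$ and $s'$
therefore agree, so all nonzero coefficients of $u$ are equal.

If $\pi=0$ it follows that $u=0$. Then $D$ vanishes on $y+X$ by \eqref{euler},
and $P^y$ is zero elsewhere. If $\pi(y)=1$ it follows that $u=[e]$, with $e+s=e$
for all $s\in\mathrm{St}(y)$. Now \eqref{euler} gives
$[e]D(a+y)=(1+\pi(a))[a+e]$. Since $a+y=b+y$ implies $\pi(a)=\pi(b)$, the last
assertion follows.
\end{proof}

Following Grillet, call a Beck module {\em thin} if each map $z_*:M_a\to M_b$
depends only on $a$ and $b$. Thin modules are the functors on the preordered set
$(X,\leq)$. The representable ones are the modules $\Theta^y$, equal to $\ZZ$ at
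the elements $a\geq y$ and to $0$ elsewhere. Summing coefficients gives a
surjection $P^y\to\Theta^y$.

\begin{theorem}[H\"oppner and Lenzing \cite{hl}]\label{hl}
A projective object in the category of functors from a partially ordered set to
abelian groups is a direct sum of representable functors.
\end{theorem}

This applies to preordered sets as well, by passing to equivalence classes.

Let $U_y$ be the abelian group with generators $\langle a\rangle$ for $a\leq y$
and relations $\langle a+b\rangle=\langle a\rangle+\langle b\rangle$ for
$a+b\leq y$. These groups form a thin module $U$, and
$a\mapsto\langle a\rangle\in U_a$ is the universal derivation into a thin
module. So there is a surjection $\Omega_X\to U$ through which every map from
$\Omega_X$ to a thin module factors. The colimit of the $U_y$ is the group
completion of $X$. We call the image of $a$ in this group its {\em degree}, and
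write $X_v$ for the set of elements of degree $v$.

\begin{proposition}\label{variables}
Suppose that $\Omega_X$ is projective. Then the group completion of $X$ has a
basis $\epsilon_i$, $i\in I$, with coordinates $\pi_i:X\to\ZZ$, and there are
elements $x_i$ of degree $\epsilon_i$ and idempotents $e_i$ with $x_i+e_i=x_i$,
such that:
\begin{enumerate}
\item[(a)] $U_y$ is freely generated by the $\langle x_i\rangle$ with
$x_i\leq y$; in particular $\pi_i(a)\neq0$ implies $x_i\leq a$;
\item[(b)] condition \eqref{shift} holds;
\item[(c)] $\varphi:\bigoplus_ie_iP^{x_i}\to\Omega_X$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
The module $U$ is projective among thin modules, so by Theorem \ref{hl} we may
write $U=\bigoplus_i\Theta^{y_i}$. This gives a basis $(\epsilon_i)$ of the
group completion, and identifies $U_y$ with the span of the $\epsilon_i$ for
which $y_i\leq y$. In particular $\pi_i(a)\neq0$ implies $y_i\leq a$.

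For an idempotent $e$, let $G_e$ be the group of units of the monoid $e+X$. If
$a\leq e$, then $a+e$ lies in $G_e$ and has the same degree as $a$. So every
element of $U_e$ is the degree of an element of $G_e$.

Fix $i$ and put $y=y_i$. After possibly changing the sign of $\epsilon_i$, we
will find $x_i$ equivalent to $y$, of degree $\epsilon_i$, and an absorbing
element $e_i$ of $\mathrm{St}(x_i)=\mathrm{St}(y)$, such that
\begin{gather}
a+x_i=b+x_i\ \text{ and }\ \pi_i(a)\neq-1\quad\text{imply}\quad
a+e_i=b+e_i\,,\label{cancel}\\
y_j\leq y\ \text{ and }\ j\neq i\quad\text{imply}\quad y_j\leq e_i\,.
\label{below}
\end{gather}

Suppose first that $2y\leq y$, say $y=2y+z$. Then $e_i=y+z$ is an idempotent
equivalent to $y$. Any $x_i\in G_{e_i}$ of degree $\epsilon_i$ has the required
properties.

Now suppose that $2y\not\leq y$, and let $a\leq y$. If $a$ is not equivalent to
$y$, then $\pi_i(a)=0$. If it is, write $a=y+z$. Then $y\not\leq z$, so
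$\pi_i(z)=0$ and $\pi_i(a)=\pi_i(y)$. Since $\epsilon_i\in U_y$, we must have
$\pi_i(y)=\pm1$, and we choose the sign to make it $1$. So on the divisors of
$y$, the function $\pi_i$ is the indicator function of the equivalence class of
$y$. If $y_j$ is equivalent to $y$, the same argument gives $\pi_j=\pm\pi_i$ on
$U_y$, whence $j=i$.

By projectivity the derivation $\pi_i:X\to\Theta^y$ lifts to $P^y$. Lemma
\ref{deriv}(b) provides $e_i$, and gives \eqref{cancel} for $y$, hence for any
element equivalent to $y$. If $y=y_j+z$ with $j\neq i$, then $\pi_i(y_j)=0$, so
$\pi_i(z)=1$ and $z=y+z'$ for some $z'$. Thus $y_j+z'\in\mathrm{St}(y)$, which
proves \eqref{below}. It follows that $\epsilon_i-\deg y$ lies in $U_{e_i}$, and
so is the degree of some $g\in G_{e_i}$. We take $x_i=y+g$.

Part (a) is now clear. The map in \eqref{shift} is surjective by (a) and
injective by \eqref{cancel}.

For (c), let $F=\bigoplus_ie_iP^{x_i}$. The composite $F\to\Omega_X\to U$ is
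onto, so $\Omega_X\to U$ lifts to a map $\psi:\Omega_X\to F$. For any
$\lambda:\Omega_X\to P^y$, the map $\lambda(1-\varphi\psi)$ becomes zero in the
thin module $\Theta^y$, so it is zero by Lemma \ref{deriv}(a). As $\Omega_X$
embeds in a sum of modules $P^y$, we get $\varphi\psi=1$.

The components of $\psi$ are derivations $D_j:X\to e_jP^{x_j}$ with coefficient
sums $\pi_j$. Lemma \ref{deriv}(b) gives $D_i(x_i)=[e_i]$. Let $j\neq i$. If
$x_j\not\leq x_i$, then $D_j(x_i)$ lies in a zero group. Otherwise $x_j\leq e_i$
by \eqref{below}, and $D_j(x_i)=[e_i]D_j(x_i)$ is a multiple of
$[x_j]D_j(x_i)=\pi_j(x_i)[x_i]=0$. So $\psi\varphi=1$.
\end{proof}

\section{The classification}

\begin{theorem}\label{main}
A commutative monoid $X$ satisfies $HQ^1(X;-)=0$ if and only if
$X\cong K\langle e_i,V_i\rangle_{i\in I}$ for a $1$-acyclic monoid $K$,
idempotents $e_i\in K$, and idempotent ideals $V_i\subseteq e_i+K$. Such a
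monoid has zero cohomology if and only if $K$ is acyclic and the family $(V_i)$
is Tor-independent.
\end{theorem}
\begin{proof}
In view of Lemma \ref{vanish} and Proposition \ref{model}, we need only show
that $X$ has the stated form when $\Omega_X$ is projective and $HQ_1(X)=0$.
Choose $x_i$ and $e_i$ as in Proposition \ref{variables}, and let $K=X_0$. Order
degrees coordinatewise, and put $|v|=\sum|v_i|$.

\smallskip\noindent{\bf(1)} {\em $K$ is $1$-acyclic.}
By \eqref{shift}, the submonoid $X_+$ of elements of degree $\geq0$ is
$K\langle e_i,\emptyset\rangle_{i\in I}$, so we have the retraction
$\mu:X_+\to K$. For $a\in X_v$ put
\[
a^+=a+\sum_{v_i<0}|v_i|x_i\in X_+\,,\qquad r(a)=\mu(a^+)\,.
\]
The map $r$ commutes with the action of $K$. We have
$a^++b^+=(a+b)^++\sum n_ix_i$ with $n_i\geq0$. If $n_i>0$, then $\pi_i(a)$ or
$\pi_i(b)$ is nonzero, so $e_i$ fixes $a+b$ and hence $r(a+b)$. Since
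$\mu(x_i)=e_i$, it follows that $r$ is a homomorphism, and $K$ is a retract of
$X$. So $\Omega_K$ is generated by the elements $dr(x_i)=de_i=0$, and
$HQ_1(K)=0$ because $HQ_1(X)=0$.

\smallskip\noindent{\bf(2)} {\em $X$ is generated by $X_+$ and the sets
$Y_i=X_{-\epsilon_i}$.}
Let $X'$ be the submonoid they generate, and suppose that $X'\neq X$. By
Proposition \ref{variables}(a), any $a$ is the sum of some variables and an
element $a'$ of degree $\min(\deg a,0)$. So there is an element $c\notin X'$ of
degree $v\leq0$. Choose it with $|v|$ minimal; then $|v|\geq2$. Call $a$
{\em deep} if $\min(\deg a,0)\leq v$.

We claim that in any decomposition $c=a_1+\cdots+a_k$ exactly one term is deep.
Choose degrees $w_l$ with
\[
\deg a_l'\leq w_l\leq0\,,\qquad w_1+\cdots+w_k=v\,;
\]
this is possible since $\sum\deg a'_l\leq v\leq0$. By redistributing among the
$a'_l$ the variables that were removed from the $a_l$, we can write $c$ as a sum
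of elements of degrees $w_1,\ldots,w_k$. These cannot all lie in $X'$. So by
minimality some $w_l$ equals $v$, and then $a_l$ is deep. If $a_1$ and $a_2$
were both deep, we could pick $j$ with $v_j<0$ and take $w_1=-\epsilon_j$,
$w_2=v+\epsilon_j$ and the other $w_l$ zero. None of these equals $v$. This
contradiction proves the claim.

Apply the claim to $c=a+b+z$ and to $c=(a+b)+z$. It shows that the indicator
function of the deep elements defines a homomorphism $U_c\to\ZZ$. This
homomorphism sends $\langle c\rangle$ to $1$ and every $\langle x_j\rangle$ to
$0$, contradicting Proposition \ref{variables}(a).

\smallskip\noindent{\bf(3)} {\em The comparison map.}
The set $V_i=Y_i+x_i$ is an ideal of $K$ contained in $e_i+K$. Write an element
of degree $-2\epsilon_i$ as a sum of generators, and combine each $x_j$ that
occurs with a term from $Y_j$ to give an element of $K$. This shows that
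$X_{-2\epsilon_i}=Y_i+Y_i$. By \eqref{shift} we get $Y_i=Y_i+Y_i+x_i$, so $V_i$
is idempotent. There is a surjection of $K$-sets
\[
\wV_i\to Y_i\,,\qquad(a+x_i)\otimes(b+x_i)\mapsto a+b+x_i\qquad(a,b\in Y_i)\,.
\]
By \eqref{shift} it extends uniquely to a graded map
$K\langle e_i,V_i\rangle\to X$ which is the identity on $K$ and commutes with
the actions of $K$ and $x_i$. This is a homomorphism by Remark \ref{determined}.
Together these maps give a graded homomorphism
\[
\Phi:\hX=K\langle e_i,V_i\rangle_{i\in I}\to X\,,
\]
which is onto by (2).

\smallskip\noindent{\bf(4)} {\em $\Phi$ is injective.}
Let $\fj$ be the kernel of $\ZZ\hX\to\ZZ X$. In the exact sequence
\[
H_1(\bL_{\ZZ X})\to\fj/\fj^2\to\ZZ X\otimes_{\ZZ\hX}\Omega_{\ZZ\hX}
\to\Omega_{\ZZ X}
\]
the first group is zero, and the last map is an isomorphism by Propositions
\ref{model} and \ref{variables}(c). So $\fj=\fj^2$.

The ideal $\fj$ is graded and $\fj_0=0$. Since \eqref{shift} holds in both
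monoids, $\fj_v=[x_j]\fj_{v-\epsilon_j}$ whenever $v_j>0$. It therefore suffices
to show that $\fj_v=0$ for $v\leq0$, which we do by induction on $|v|$. The
group $\fj_v$ is the sum of the products $\fj_w\fj_{w'}$ with $w+w'=v$. If
$w_j>0$, then $w'_j<0$ and
$\fj_w\fj_{w'}\subseteq\fj_{w-\epsilon_j}\fj_{w'+\epsilon_j}$. So we need only
the products with $w,w'\leq0$. In each of these, one factor is $\fj_0$ or
vanishes by induction.
\end{proof}

To draw consequences we need a first restriction on $K$.

\begin{lemma}\label{aper}
If $\Omega_K=0$, then $K$ is aperiodic.
\end{lemma}
\begin{proof}
Let $a\in K$, and let $F$ be the submonoid of divisors of multiples of $a$. The
group $U_a$ is zero and maps to the group completion of $F$, so $a$ vanishes
there. Thus $a+s=s$ for some $s\in F$. If $s\leq na$, then $(n+1)a=na$.
\end{proof}

\begin{corollary}\label{free}
Let $X$ be a monoid whose only idempotent is $0$, for example a cancellative
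monoid. Then $HQ^1(X;-)=0$ if and only if $X$ is the product of a free abelian
group and a free commutative monoid, and in that case $X$ has zero cohomology.
A commutative semigroup without idempotents has $HQ^1=0$ for all coefficients if
and only if it is free.
\end{corollary}
\begin{proof}
An aperiodic monoid whose only idempotent is $0$ is trivial. So $K=0$ in Theorem
\ref{main}, and each variable contributes a factor $\NN$ or $\ZZ$. A monoid
$S\sqcup\{0\}$ has no nonzero units, so for it no factor $\ZZ$ occurs.
\end{proof}

Recall that $X$ is {\em separative} if $2a=a+b=2b$ implies $a=b$.

\begin{corollary}\label{fg}
Let $X$ be finitely generated, or residually finite, or separative. The
following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has zero cohomology.
\item[(b)] $HQ^1(X;-)=0$.
\item[(c)] $\Omega_X$ is projective.
\item[(d)] $X$ is isomorphic to a monoid of the form \eqref{standard}.
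\end{enumerate}
A finite monoid satisfies these conditions if and only if it is a semilattice.
\end{corollary}
\begin{proof}
The ring of a semilattice $E$ is a filtered union of finite products of copies
of $\ZZ$, so $E$ is acyclic. Any ideal $V\subseteq E$ is idempotent, and $\ZZ V$
is flat over $\ZZ E$, being a filtered union of direct summands. Hence
$\ZZ V\Lt_{\ZZ E}\ZZ V'\simeq\ZZ(V\cap V')$. So $\wV=V$, every family of ideals
is Tor-independent, and $E\langle e_i,V_i\rangle_{i\in I}$ is the monoid
\eqref{standard}. Thus (d) implies (a), and Lemma \ref{vanish} leads on to (c).

Assume (c). Steps (1)--(3) above used $HQ_1(X)=0$ only to see that $HQ_1(K)=0$.
So we have a retract $K$ with $\Omega_K=0$, and a surjection $\Phi:\hX\to X$. We
claim that the aperiodic monoid $K$ is a semilattice.

If $K$ is separative and $(n+1)a=na$ with $n\geq2$, then separativity applied to
$(n-1)a$ and $na$ shows that they are equal. So $2a=a$ by induction. If $K'$ is
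a finite quotient of $K$, then $\QQ K'$ is a finite-dimensional algebra with no
differentials, and so is reduced. Since $[a]-[2a]$ is nilpotent, $K'$ is a
semilattice. This settles the residually finite case. It settles the finitely
generated case too, for then $K$ is finitely generated and aperiodic, hence
finite.

An element of $\hX$ is now determined by its degree and its image under
$\mu=r\Phi$. So $\Phi$ is injective, and (d) holds. If $X$ is finite then $I$ is
empty.
\end{proof}

\section{Acyclic monoids}

Call a homomorphism $f$ of aperiodic monoids an {\em order embedding} if
$f(a)\leq f(b)$ implies $a\leq b$. Such a map is injective.

\begin{theorem}\label{embed}
A commutative monoid embeds in an acyclic one if and only if it is aperiodic. In
that case the embedding can be chosen to be an order embedding.
\end{theorem}

We will form a colimit of maps that kill homology. This is the pattern of
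\cite{bdh}. It is also how Mao and Mondal \cite{mm}, building on an example of
Gabber, obtain nonreduced algebras of characteristic zero with acyclic cotangent
complex. Their maps come from Milnor algebras. Ours come from the following
Leibniz rule.

\begin{lemma}\label{leibniz}
For homomorphisms $f,g:X\to Y$ and $\xi\in HQ_n(X)_a$,
\[
(f+g)_*\xi=g(a)_*(f_*\xi)+f(a)_*(g_*\xi)\,.
\]
\end{lemma}
\begin{proof}
Since $X\times X$ is a coproduct, naturality lets us assume that $Y=X\times X$
and that $f$ and $g$ are the two inclusions. If $F_\bullet$ is a free simplicial
resolution of $X$, then $F_\bullet\times F_\bullet$ is one of $Y$, and $f$, $g$
and $f+g$ lift to the two inclusions and the diagonal. The group of $n$-chains
of $\bL_X$ at $a$ is generated by elements $z_*dt$, with $t\in F_n$ and $z\in X$
summing to $a$ in $X$. The diagonal sends such an element to
\[
(z,z)_*d(t,t)=(z,a)_*d(t,0)+(a,z)_*d(0,t)\,.
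\]
So the formula holds on chains.
\end{proof}

In an abelian group, an $(m+1)\times m$ matrix whose rows and columns all have
the same sum must have that sum equal to zero. In a monoid the common sum can
survive, because a small part of the matrix cannot detect that there are more
rows than columns. This local consistency of the pigeonhole principle is
familiar from proof complexity \cite{ajtai}, and a similar double count
underlies Greechie's lattices without states \cite{greechie}.

\begin{lemma}\label{kill}
Let $C$ be a finite submonoid of an aperiodic monoid $X$. There is an order
embedding of $X$ in an aperiodic monoid $Y$ such that $HQ_*(C)\to HQ_*(Y)$ is
zero.
\end{lemma}
\begin{proof}
Let $N=|C|$ and $m=2N+2$, and let $\Gamma$ be the grid of pairs $(p,q)$ with
$1\leq p\leq m+1$ and $1\leq q\leq m$. Let $\iota,f_{pq}:C\to X\times C^\Gamma$
be the inclusions into the factors. Let $Y$ be the quotient of
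$X\times C^\Gamma$ by the relations
\begin{equation}\label{grid}
\iota(c)=\sum_{q'}f_{pq'}(c)\,,\qquad
\sum_{q'\neq q}f_{pq'}(c)=\sum_{p'\neq p}f_{p'q}(c)
\end{equation}
for $c\in C$ and $(p,q)\in\Gamma$. It is aperiodic.

Write $g_{pq}(c)\in Y$ for the common value in the second relation. Since
$f_{pq}+g_{pq}=\iota$ in $Y$, the columns of the matrix $(f_{pq})$ sum to
$\iota$, as the rows do. Let $\xi\in HQ_n(C)_a$. By Lemma \ref{leibniz}, every
row and every column of the matrix with entries $g_{pq}(a)_*(f_{pq*}\xi)$ sums
to $\iota_*\xi$. So $(m+1)\iota_*\xi=m\iota_*\xi$, and $\iota_*\xi=0$.

It remains to see that $X\to Y$ is an order embedding. A {\em matching} is a
subset of $\Gamma$ meeting each row and each column at most once. A matching
$\sigma$ defines a homomorphism
\[
s_\sigma:X\times C^\Gamma\to X\,,\qquad
s_\sigma(x,(c_{pq}))=x+\sum_{(p,q)\in\sigma}c_{pq}\,.
\]
If $\sigma$ meets row $p$ and column $q$, then $s_\sigma$ respects the relations
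\eqref{grid} indexed by $(p,q)$. Say that $t\in X\times C^\Gamma$ {\em has
value} $w\in X$ if every matching $\sigma$ with $|\sigma|\leq N$ is contained in
a matching $\tau$ with $s_\tau(t)=w$.

Suppose that $t$ has value $w$. Any sum in $C$ equals a subsum with at most $N$
terms, since the terms between two equal partial sums can be deleted. This has
two consequences. First, $s_\rho(t)\leq w$ for every matching $\rho$. Second,
$\tau$ may be chosen with $|\tau|\leq2N$. As $m=2N+2$, we can then enlarge
$\tau$ to a matching $\tau'$ that meets a given row and a given column. We have
$w=s_\tau(t)\leq s_{\tau'}(t)\leq w$, so $s_{\tau'}(t)=w$ by aperiodicity. It
follows that any element obtained from $t$ by applying one of the relations
\eqref{grid} again has value $w$.

Now let $a,b\in X$ satisfy $a\leq b$ in $Y$. Then $(b,0)$ is congruent to an
element $t=(a+x,(c_{pq}))$. Since $(b,0)$ has value $b$, so does $t$, and
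$a\leq s_\emptyset(t)\leq b$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Necessity follows from Lemma \ref{aper}. An aperiodic monoid $X$ is the filtered
union of its finite submonoids. Well-order these and apply Lemma \ref{kill} to
each in turn, taking unions at limit ordinals. We obtain an order embedding
$X\to X'$ of aperiodic monoids which is zero on Quillen homology. The union of
the sequence $X\to X'\to X''\to\cdots$ is acyclic.
\end{proof}

\section{Vanishing in dimension one only}

By Corollaries \ref{free} and \ref{fg}, Grillet's first two problems have the
same answer in large classes of monoids. In general they do not.

\begin{theorem}\label{differ}
There is a commutative monoid $X$ such that $HQ^0(X;-)$ and $HQ^1(X;-)$ vanish
but $HQ^2(X;-)$ does not.
\end{theorem}
\begin{proof}
In $\QQ_{\geq0}^2$, collapse to one element $\infty$ the ideal of points lying
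outside the two segments from the origin to $(1,0)$ and to $(0,1)$. Adding any
nonzero element to $(1,0)$ or to $(0,1)$ gives $\infty$, so we may also identify
these two points to a single element $w$. The resulting monoid is aperiodic.
Choose an order embedding of it in an acyclic monoid $K$.

Let $V_1$ and $V_2$ be the ideals of $K$ generated by the interiors of the two
segments. They are idempotent, and so is $V=V_1\cup V_2$. Every element of
$V_1+V_2$ is divisible by $\infty$, and $w$ is not. So if $a+b=w$ with
$a,b\in V$, then $a\in V_1$ if and only if $b\in V_1$.

For $a,b\in V$, let $\beta(a,b)$ be $1$ if $a+b=w$ and $a\in V_1$, and $0$
otherwise. If $a+k+b=w$, then
\[
a\in V_1\ \Rightarrow\ a+k\in V_1\ \Rightarrow\ b\in V_1\ \Rightarrow\
b+k\in V_1\ \Rightarrow\ a\in V_1\,.
\]
So $\beta$ is defined on $\wV$. It separates $(\frac12,0)\otimes(\frac12,0)$
from $(0,\frac12)\otimes(0,\frac12)$. Hence $\mu:\wV\to K$ is not injective.

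Let $Q$ be the derived quotient of $\ZZ K$ by $\ZZ V$. By Lemma \ref{idem} and
the acyclicity of $K$, we have $\bL_Q\simeq0$ and $\pi_1Q\neq0$. So
$\bL_{\pi_0Q}\simeq\bL_{\pi_0Q/Q}$ has $H_0=H_1=0$ and $H_2\neq0$. Let $X$ be
obtained from $K$ by collapsing $V$ to a point. Then
$\ZZ X\cong\pi_0Q\times\ZZ$, so $X$ is $1$-acyclic and $HQ_2(X)\neq0$. Now apply
Lemma \ref{vanish}.
\end{proof}

\begin{remark}{\em
The same example shows that Tor-independence is not automatic over an acyclic
monoid. The derived quotient attached to the ideal
$(V\times K)\cup(K\times V)$ of the acyclic monoid $K\times K$ is $Q\Lt_\ZZ Q$.
Since $\pi_1Q$ is a nonzero free abelian group, this quotient has $\pi_2\neq0$.
So the corresponding fiber $J$ is not discrete, and Lemma \ref{idem}(c) applies.
}\end{remark}

\section{Grillet's third problem}

Let $S$ be a nonempty finite semigroup which is group-free, so that
$X=S\sqcup\{0\}$ is aperiodic. Then $S$ is a partially ordered set with a
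largest element $\infty$. A thin module on $S$ is {\em surjecting} if all its
maps $M_a\to M_b$ are onto. We extend modules to $X$ by $M_0=0$. For special
classes, such as finite nilmonoids, Grillet studied the vanishing of $HQ^1$ with
these coefficients by means of the integer vectors attached to defining
relations \cite[Ch.~XIV]{grillet-01}. We carry that method through in general.

Choose a generating set $G$ of $S$, and let $\fr$ be the kernel of
$\ZZ[\NN^G]\to\ZZ X$. It is graded by $X$, and $\fr_y$ is spanned by the
differences $[a]-[b]$ of words $a,b\in\NN^G$ with value $y$. The usual
description of the truncated cotangent complex respects this grading, and gives
\[
HQ^1(X;M)=\mathrm{coker}\Big(\bigoplus_{g\in G}M_g\to\Hom(\fr/\fr^2,M)\Big)\,.
\]
For thin $M$ we may replace $\fr/\fr^2$ by its largest thin quotient $N$. Each
$N_y$ is a finitely generated abelian group, and $[a]-[b]\mapsto a-b$ assigns to
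each of its elements a {\em vector} in $\ZZ^G$. The vectors span $\ZZ^G$, since
a word of value $\infty$ keeps that value when a generator is added to it. Let
\[
\rho(y)=\mathrm{coker}\Big(\bigoplus_{y'<y}N_{y'}\to N_y\Big)\,.
\]
This is the group of relations that are new at $y$. Our first condition is:
\begin{enumerate}
\item[(A)] $\bigoplus_{y\in S}\rho(y)$ is free abelian of rank $|G|$.
\end{enumerate}

Suppose (A) holds. Lift a basis of each $\rho(y)$ to $N_y$. We get $|G|$
elements $r\in N_{y_r}$ which generate $N$. Their vectors $(v_{rg})_{g\in G}$
span $\ZZ^G$, so they are the rows of an invertible integer matrix. Hence
$N=\bigoplus_r\Theta^{y_r}$, and for thin $M$
\begin{equation}\label{matrix}
HQ^1(X;M)=\mathrm{coker}\Big((v_{rg}):\bigoplus_gM_g\to
\bigoplus_rM_{y_r}\Big)\,.
\end{equation}
For $y\in S$ let $T_y$ be the free abelian group on the $r$ with $y\leq y_r$.
Call a family of subgroups $\Lambda_y\subseteq T_y$ {\em closed} if
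\[
\sum_rv_{rg}\,r\in\Lambda_g\quad(g\in G)\,,\qquad
\Lambda_{y'}=\Lambda_y\cap T_{y'}\quad(y\leq y')\,.
\]
There is a smallest closed family. It is reached from the columns of the matrix
in finitely many steps, by adding the elements that these conditions force. Our
second condition is:
\begin{enumerate}
\item[(B)] The smallest closed family is $(T_y)$.
\end{enumerate}

\begin{theorem}\label{third}
For a finite group-free commutative semigroup $S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $HQ^1$ vanishes for all thin surjecting coefficients.
\item[(b)] $HQ^1$ vanishes for all finite thin surjecting coefficients.
\item[(c)] Conditions {\rm(A)} and {\rm(B)} hold.
\end{enumerate}
If $S$ has an identity element, then {\rm(A)} implies {\rm(B)}.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Assume (b). Let $D\subseteq S$ be closed under passing
to divisors, and let $N_D$ be the colimit of $N$ over $D$. Take $M$ to be
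$\ZZ/n$ on $D$ and zero elsewhere. We find that every homomorphism
$N_D\to\ZZ/n$ extends over $\ZZ^G$. As this holds for all $n$, the map
$N_D\to\ZZ^G$ is injective with torsion-free cokernel. Now build up $S$ by
adding one element at a time to such a set. The groups $N_D$ form a chain of
direct summands running from $0$ to $\ZZ^G$, with successive quotients
$\rho(y)$. This proves (A).

Suppose that a closed family $(\Lambda_y)$ differs from $(T_y)$, and put
$C_y=T_y/\Lambda_y$. The maps $C_{y'}\to C_y$ for $y\leq y'$ are injective. If
some $C_y$ is infinite, reduce all of them modulo a prime that divides no
torsion in the cokernels of these maps. In either case we obtain finite groups
$C_y$, not all zero, with injective maps. So $M_y=\Hom(C_y,\QQ/\ZZ)$ defines a
finite thin surjecting module. Evaluation at the classes $r\in C_{y_r}$ is a
nonzero character of $\bigoplus_rM_{y_r}$. It vanishes on the image in
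\eqref{matrix}, because the $g$th column lies in $\Lambda_g$. This contradicts
(b), so (B) holds.

Assume (c), and let $M$ be thin and surjecting. Let $(\chi_r)$ be a character of
$\bigoplus_rM_{y_r}$, with values in $\QQ/\ZZ$, that vanishes on the image in
\eqref{matrix}. Let $\Lambda_y$ consist of those $\sum t_rr\in T_y$ for which
the pullback of $\sum t_r\chi_r$ to $M_y$ is zero. This family is closed because
$M$ is surjecting. By (B) we have $r\in\Lambda_{y_r}$, so $\chi_r=0$ for every
$r$. Hence the cokernel in \eqref{matrix} is zero.

Finally, an identity element $u$ of $S$ is its least element. In a closed family
$\Lambda_u$ contains all the columns of an invertible matrix, so
$\Lambda_u=T_u$, and then $\Lambda_y=T_y$ for all $y$.
\end{proof}

\end{document}
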